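# Critical exponent and absence of a multifractal phase in the re-entrant dimerized quasiperiodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain with hopping dimerization $\delta$ can localize twice as the strength $\lambda$ of a staggered quasiperiodic potential grows. A finite-size study [Phys. Rev. B **105**, 214203 (2022)] reported exponents $\nu\approx1.7$–$1.8$ at three of the four critical points, multifractal intermediate phases, and fractional spectral dimensions. We analyse the infinite chain rigorously in the region $\lambda<2\sqrt\delta$, above which all states are localized. For every irrational frequency and at every critical point in this region, the longest correlation length diverges as the inverse distance to the phase boundary, so that $\nu=1$. The distance is measured with two further Fourier coefficients of the potential included among the parameters. Along the $\lambda$ axis itself the exponent is 1, unless that axis is tangent to the boundary, when it is at least 2. The reported values are therefore excluded. We also prove that, apart from isolated points of the phase diagram, only finitely many energies are critical. For the golden-mean frequency the intermediate phases then consist of Bloch waves and exponentially localized states, and their spectrum has Hausdorff dimension 1.

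## I. Introduction

Random disorder of any strength localizes a one-dimensional chain [1], whereas a quasiperiodic potential can produce a transition at finite strength. In the Aubry-André (AA) model the transition is fixed by self-duality, and the localization length diverges with exponent $\nu=1$ [2,3]. Generalizations of the model have intermediate phases with mobility edges, a few of which are exactly solvable [4,5]. For the others, critical exponents have mostly been obtained from numerics, duality or renormalization arguments [6,7].

A prominent unsolved example is the dimerized chain with a staggered potential [8]. For hopping ratio $\delta=2.2$ it passes through extended, intermediate, localized, intermediate and localized phases, separated by critical points $\lambda_1<\dots<\lambda_4$. Roy, Chattopadhyay, Mishra and Basu [9] studied these by finite-size scaling. They found $\nu=1.8,\,1.7,\,1.7$ at $\lambda=0.903,\,1.836,\,2.127$, and no consistent scaling at $\lambda_4$. They also concluded that the intermediate phases are multifractal, with spectral dimensions $0.61$ and $0.85$.

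Analytical work has since used Avila's global theory [10]. Chang et al. [11] derived the three-branch form of the complexified Lyapunov exponent of this chain and the bound $\lambda_4\le2\sqrt\delta$. They traced the re-entrance numerically to crossings between a spectral edge and the zero contour of one branch. Yildiz and Tanatar [12] used the same branch structure to prove re-entrance in a different dimer chain. These results say where a transition occurs. The exponent depends on something more, namely the order of contact between the moving spectrum and that contour, and neither is known in closed form. Avila's theorem on the absence of critical energies [10] holds for typical potentials in an infinite-dimensional space, and does not decide a given model.

Here we determine this order of contact without solving the model. We prove that $\nu=1$ and that no exponent strictly between 1 and 2 can occur (Theorem 1). We then show that critical energies are isolated (Theorem 2) and that there is no multifractal phase (Theorem 3). No small parameter or numerical input is used.

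Section II defines the model and the correlation length. Section III contains the results and proofs, and Sec. IV concludes.

## II. Model and approach

The Hamiltonian of Refs. [8,9] acts on $\ell^2(\mathbb Z)$ as

$$
(H\psi)_n=-t_n\psi_{n+1}-t_{n-1}\psi_{n-1}+V_n\psi_n, \tag{1}
$$

with $t_n=1$ for odd $n$ and $t_n=\delta>0$ for even $n$. The staggered potential is $V_n=(-1)^{n+1}\lambda\cos(2\pi\beta n+\phi)=\lambda\cos x_n$, where

$$
x_n=\theta+2\eta n,\qquad \eta=\pi(\beta-\tfrac12),\qquad \theta=\phi+\pi .
$$

The frequency $\beta$ is any irrational number. Reference [9] takes $\beta=(\sqrt5-1)/2$. The spectrum $\Sigma$ is independent of $\theta$.

A critical exponent refers to a transversal crossing of the phase boundary. To guarantee that a transversal direction exists, we embed the model in the family

$$
V_n=\lambda\cos x_n+\mu_1(-1)^n\sin x_n+\mu_2\cos2x_n, \tag{2}
$$

with parameters $p=(\lambda,\delta,\mu_1,\mu_2)$. Here $\mu_1$ shifts the relative phase of the sublattices and $\mu_2$ is a second harmonic. The original model is $\mu_1=\mu_2=0$.

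With $v_n=V_n-E$, the transfer matrix from $(\psi_0,\psi_{-1})$ to $(\psi_2,\psi_1)$ is

$$
A(\theta)=\frac1\delta\begin{pmatrix}v_0v_1-\delta^2&-v_1\\ v_0&-1\end{pmatrix},\qquad \det A=1. \tag{3}
$$

Put $A_k(\theta)=A(\theta+4\eta(k-1))\cdots A(\theta)$ and

$$
\mathcal L(y)=\lim_{k\to\infty}\frac1k\int_0^{2\pi}\ln\|A_k(\theta+iy)\|\,\frac{d\theta}{2\pi}\ \ge0 .
$$

This definition also applies to complex $E$ and $p$. The mirror $n\to1-n$ maps the phase $\theta$ to $-\theta-2\eta$, so $\mathcal L$ is even in $y$. We use the following facts [10,13,14].

- **(F1)** $\mathcal L$ is continuous in $(y,E,p)$. It is convex and piecewise linear in $y$, with integer slopes.
- **(F2)** The product is uniformly hyperbolic (UH) at height $y$ if and only if $\mathcal L$ is positive and linear near $y$. UH is an open condition. Where it holds, the growing and decaying directions are holomorphic and the slope is locally constant. Moreover $\mathcal L$ is pluriharmonic there, that is, locally the real part of a holomorphic function of the parameters.
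- **(F3)** For real parameters, $E\in\Sigma$ if and only if the product is not UH at $y=0$.

In the original model the upper left entry of Eq. (3) dominates at large $|y|$, which gives [11]

$$
\mathcal L(y)=2|y|-\Gamma\quad(|y|\text{ large}),\qquad \Gamma=\ln|4\delta/\lambda^2| . \tag{4}
$$

By convexity, $\mathcal L(0)\ge-\Gamma$.

For $E\in\Sigma$ we define the signed inverse length

$$
f(E,p)=\begin{cases}\mathcal L(0),&\mathcal L(0)>0,\\ -\max\{y:\mathcal L(y)=0\},&\mathcal L(0)=0,\end{cases}\qquad \xi(E)=\frac1{|f|}. \tag{5}
$$

This corresponds to the signed intercept of Ref. [12]. An energy is *localized*, *critical* or *extended* according as $f>0$, $f=0$ or $f<0$. For $f>0$, $\xi$ is the localization length in unit cells. For $f<0$, it is the localization length in momentum space [11,15]. In the AA model both are proportional to $1/|\ln(\lambda/2)|$.

The *localized phase* and the *extended phase* are the sets of $p$ for which all of $\Sigma$ is localized or extended, respectively. An *intermediate phase* contains energies of both kinds.

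The next lemma collects known consequences of (F1)–(F3) [10–12,16].

**Lemma 1.** Let $p_c=(\lambda_c,\delta_c,0,0)$ with $0<\lambda_c<2\sqrt{\delta_c}$, let $E_c\in\Sigma(p_c)$, and put $y_0=\Gamma(p_c)/2$.

(i) If $f(E_c,p_c)\ne0$, then $f$ keeps its sign and stays away from zero on the spectrum near $(E_c,p_c)$.

(ii) If $f(E_c,p_c)=0$, then $\mathcal L(y)=|y|$ for $|y|\le\Gamma$ at this point. Near it, $\ell(E,p)=\mathcal L(y_0)-y_0$ is pluriharmonic, and $f=\ell$ on the spectrum.

*Proof.* By (F2) and (F3), a flat segment of $\mathcal L$ at a spectral energy has height zero.

(i) For $f>0$ use continuity. For $f=-h<0$ we have $\mathcal L(h)<h/2$ nearby, so the integer slope must vanish on $[0,h/2]$.

(ii) The initial slope is 1 or 2, and slope 2 would give $\Gamma=0$. Hence $\mathcal L=\max(|y|,2|y|-\Gamma)$. The product is UH with slope 1 at $y_0$, and this persists nearby. There $\mathcal L(y)=\max\{\mathcal L(0),\ell+y\}$ on $[0,y_0]$, which gives $f=\ell$. ∎

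We write $\kappa=\partial_E\ell$. The letters $c$ and $C$ denote positive constants.

## III. Results

### A. Critical state analysis

Let $\mathcal P$ be the localized or the extended phase. For $p\in\mathcal P$, let $\xi(p)=\sup_{E\in\Sigma}\xi(E)$ be the longest correlation length, and let $d(p)$ be the distance in $\mathbb R^4$ to the boundary of $\mathcal P$.

**Theorem 1.** Let $\beta$ be irrational, and let $p_c=(\lambda_c,\delta_c,0,0)$ be any boundary point of $\mathcal P$ with $0<\lambda_c<2\sqrt{\delta_c}$.

(a) For $p\in\mathcal P$ near $p_c$,

$$
\frac{c}{d(p)}\le\xi(p)\le\frac{C}{d(p)} . \tag{6}
$$

(b) Let $\lambda$ alone vary and approach $\lambda_c$ from one side, within $\mathcal P$. Then either

$$
|\lambda-\lambda_c|\,\xi\to\xi_0\in(0,\infty)\qquad\text{or}\qquad \xi\ge c\,|\lambda-\lambda_c|^{-2}. \tag{7}
$$

The second case occurs exactly when the path is tangent to the boundary, in the sense that $d=o(|\lambda-\lambda_c|)$.

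(c) Suppose that $p_c$ has finitely many critical energies. Then, in a neighbourhood of $p_c$ and for almost every $(\delta,\mu_1,\mu_2)$, the first case holds at every transition out of $\mathcal P$ met on varying $\lambda$.

By Theorem 2 below, the hypothesis in (c) can fail only at isolated points. For $\delta=2.2$ we have $2\sqrt\delta\approx2.966$, so the theorem covers $\lambda_1$, $\lambda_2$ and $\lambda_3$. It covers $\lambda_4$ as well, unless $\lambda_4=2\sqrt\delta$. In that case $\xi\le1/\ln(\lambda^2/4\delta)$ by Eq. (4). Thus **an exponent $1<\nu<2$ for $\xi$ is impossible at all four critical points**.

The difficulty is that $\ell$ is analytic but must be minimized over a spectrum that moves with $p$. We handle this in four steps.

**Step 1: a variational formula.** Let $F(p)=\inf_\Sigma(\pm f)$, with the upper sign for the localized phase. Then $\xi=1/F$ in $\mathcal P$. By Lemma 1 and continuity of the spectrum, $\pm f\ge0$ on $\Sigma(p_c)$, and the set $Z$ of critical energies at $p_c$ is compact and nonempty.

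Choose a smooth cutoff $0\le\chi(E)\le1$ that equals 1 near $Z$ and is supported where Lemma 1(ii) applies. Set $\varphi=\pm\chi\ell+1-\chi$. For $p$ near $p_c$, the functions $\varphi$ and $\pm f$ agree on the spectrum near $Z$, and both exceed a positive constant on the rest of it. Therefore

$$
F(p)=\inf_{\|\psi\|=1}\langle\psi,\varphi(H_p,p)\psi\rangle , \tag{8}
$$

and $\mathcal P=\{F>0\}$ locally.

The operator $\varphi(H_p,p)$ has bounded first and second derivatives in $p$. To see this, Fourier transform $\varphi-1$ in $E$ and use $\|\partial_p^je^{itH_p}\|\le C|t|^j$. It follows from Eq. (8) that $F$ is Lipschitz and that $F-C|p-p_c|^2$ is concave.

The Lipschitz property gives $F\le Cd$, which is the left inequality in Eq. (6). Concavity shows that the one-sided limit $\alpha=\lim F/|\lambda-\lambda_c|$ exists, and that

$$
F\le\alpha|\lambda-\lambda_c|+C(\lambda-\lambda_c)^2 .
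$$

The cases $\alpha>0$ and $\alpha=0$ give Eq. (7).

**Step 2: transversality.** Fix $E_c\in Z$. For a function $w(x,\sigma)$ of a phase $x$ and a parity $\sigma=\pm1$, write $w_n=w(x_n,(-1)^n)$. Consider sequences of real unit vectors $\psi$, with arbitrary phases $\theta$, such that $\|(H_{p_c}-E_c)\psi\|\to0$. Along subsequences they define measures

$$
\rho_P(w)=\lim\sum_nw_n\psi_n^2,\qquad \rho_B(w)=\lim\sum_nw_nt_n\psi_n\psi_{n+1}.
$$

Let $\mathcal R$ be the closed convex hull of all such pairs $\rho$. It is weakly compact and invariant under the mirror. The first-order energy shift in the state $\rho$ is

$$
\rho(dH)=\rho_P(dV)-2\rho_B(d\ln t).
$$

**Lemma 2.** At $(E_c,p_c)$, the vector $\nabla_p\ell+\kappa\,\rho(\nabla_pH)$ is nonzero for every $\rho\in\mathcal R$.

*Proof.* We show that the vanishing of these four numbers forces an identity between $\rho$ and the Green function, and that this identity contradicts criticality.

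*The derivative of $\ell$.* For $0<|\mathrm{Im}\,\theta|<\Gamma$, let $u$ and $\tilde u$ be the solutions decaying at $-\infty$ and $+\infty$. Normalize them by $t_n(u_{n+1}\tilde u_n-u_n\tilde u_{n+1})=1$, and put

$$
P_n=u_n\tilde u_n,\qquad B_n=\tfrac12t_n(u_n\tilde u_{n+1}+u_{n+1}\tilde u_n).
$$

These are the values at $(x_n,(-1)^n)$ of functions $P$ and $B$ that are holomorphic in $x$ and commute with complex conjugation. For trigonometric polynomials $w$ define

$$
G_P(w)=\frac12\sum_{\sigma}\sum_\pm\int_{\mathrm{Im}\,x=\pm y_0}P\,w\,\frac{dx}{2\pi},
$$

and define $G_B$ likewise.

Now vary the one-site map $(u_n,t_{n-1}u_{n-1})\mapsto(u_{n+1},t_nu_n)$. The component of the variation along the growing solution is its Wronskian with $\tilde u$, which equals $P_n\,dv_n-2B_n\,d\ln t_n$. Averaging over a cell and over the phase gives

$$
d\ell=G_P(dV-dE)-2G_B(d\ln t).
$$

Set $\Lambda=G+\kappa\rho$. Since $\kappa=-G_P(1)$, we have $\Lambda_P(1)=0$. If the lemma fails for $\rho$, then also

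$$
\Lambda_P(\cos x)=\Lambda_B(1+\sigma)=\Lambda_P(\sigma\sin x)=\Lambda_P(\cos2x)=0. \tag{9}
$$

The mirror acts on sites by $(x,\sigma)\to(-x,-\sigma)$ and on bonds by $(x+\eta,\sigma)\to(-x-\eta,\sigma)$. It preserves $G$ and Eq. (9), so we may average $\rho$ with its mirror image. The only Fourier moments of $\Lambda$ that can then be nonzero are

$$
\begin{aligned}
a_m&=\Lambda_P(\cos mx),& b_m&=\Lambda_P(\sigma\sin mx),\\
g_m&=\Lambda_B(\cos m(x+\eta)),& h_m&=\Lambda_B(\sigma\cos m(x+\eta)).
\end{aligned}
$$

*All moments vanish.* The eigenvalue equation implies

$$
B_n+B_{n-1}=v_nP_n,\qquad t_n^2P_{n+1}-t_{n-1}^2P_{n-1}=v_n(B_n-B_{n-1}).
$$

The same relations hold for $\psi_n^2$ and $t_n\psi_n\psi_{n+1}$, with errors that tend to zero in $\ell^1$. Summation by parts gives

$$
\begin{aligned}
\Lambda_B(w_n+w_{n+1})&=\Lambda_P(v_nw_n),\\
\Lambda_B(v_nw_n-v_{n+1}w_{n+1})&=\Lambda_P(t_{n-1}^2w_{n-1}-t_n^2w_{n+1}).
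\end{aligned}
$$

Insert $w=\cos mx$ and $\sigma\sin mx$ in the first line, and $w=\sin mx$ and $\sigma\cos mx$ in the second. With $\tau_\pm=(\delta^2\pm1)/2$ and $K_m[a_j]=\frac\lambda2(a_{m+1}+a_{m-1})-Ea_m$, we obtain

$$
\begin{aligned}
K_m[a_j]&=2\cos(m\eta)\,g_m,\\
K_m[b_j]&=-2\sin(m\eta)\,h_m,\\
K_m[g_j\sin j\eta]&=\tau_+\sin(2m\eta)\,a_m+\tau_-\cos(2m\eta)\,b_m,\\
K_m[h_j\cos j\eta]&=\tau_-\cos(2m\eta)\,a_m-\tau_+\sin(2m\eta)\,b_m.
\end{aligned}\tag{10}
$$

We know that $a_0=a_1=a_2=b_0=b_1=g_0+h_0=0$. The first line of Eq. (10) at $m=0,1$ gives $g_0=g_1=0$, and hence $h_0=0$. The last line at $m=0$ gives $h_1=0$.

Since $\eta/\pi$ is irrational, $\sin j\eta$ and $\cos j\eta$ are nonzero for $j\ge1$. For $m\ge1$, Eq. (10) therefore determines the moments of order $m+1$ from those of lower order. By induction they all vanish, so $G=-\kappa\rho$.

*Contradiction with criticality.* This part adapts the boundary-value argument behind Avila's theorem on the indefiniteness of the derivative [10]. For $0<\mathrm{Im}\,\theta<\Gamma$ let

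$$
Q(\theta)=\begin{pmatrix}P_0&B_{-1}\\B_{-1}&P_{-1}\end{pmatrix}=\sum_mQ_me^{im\theta}.
$$

Then $\det Q=-\frac14$ and $Q(\theta+4\eta)=AQA^T$.

The identity $G=-\kappa\rho$ says that the matrices $M_m=\frac12(Q_m+\overline{Q_{-m}})$ are the Fourier coefficients of a real matrix measure $M$. This measure is semidefinite, because $\rho$ is built from the positive matrices $(\psi_n,\psi_{n-1})^T(\psi_n,\psi_{n-1})$.

Put $N=M_0+2\sum_{m\ge1}M_me^{im\theta}$. Its real part is the Poisson integral of $M$. The coefficients $r_m$ of $Q-N$ satisfy $r_m=-\overline{r_{-m}}$, and $r_m=O(e^{-|m|y_0})$ for $m<0$. Thus $Q-N$ extends holomorphically across the real axis and is purely imaginary on it.

Consequently $Q$ has boundary values $X+iY$ almost everywhere. Here $X$ is the density of $M$ and is semidefinite. The equation $\det Q=-\frac14$ becomes

$$
\det Y=\det X+\tfrac14,\qquad \operatorname{tr}(X\operatorname{adj}Y)=0 .
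$$

So $Y$ is definite, which forces $X=0$. The sign of $Y$ is invariant under $\theta\to\theta+4\eta$, and is therefore constant almost everywhere.

For a suitable real $b$, the boundary values of $\operatorname{tr}N+ib$ thus lie on one open half of the imaginary axis. If $M\ne0$, this function has a nonzero real part of fixed sign for $\mathrm{Im}\,\theta>0$. Its argument is then a bounded harmonic function with constant boundary values, hence constant. This forces the real part to vanish, so $M=0$.

Now $Q$ is holomorphic across the real axis, and $Q=iY$ there. With the positive matrix $R=(\pm2Y)^{1/2}$, the product $R(\theta+4\eta)^{-1}A(\theta)R(\theta)$ is a rotation. Its angle is analytic and periodic, because $A$ (by letting $\lambda\to0$) and $R$ can both be deformed to constants. The mean angle on $\mathrm{Im}\,\theta=y$ is independent of $y$ and real. Hence $\mathcal L(y)=0$ for small $y$, contradicting Lemma 1(ii). ∎

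**Step 3: motion of the spectrum.** The vectors in Lemma 2 form a compact convex set that avoids the origin. There is therefore a unit vector $e\in\mathbb R^4$ such that, with $W=e\cdot\nabla_pH$,

$$
e\cdot\nabla_p\ell+\kappa\omega\ge2c
$$

for all $\omega$ in an interval $J=[\omega_0-r,\omega_0+r]$ that contains every $\rho(W)$ in its interior. By compactness there is $\epsilon>0$ such that $\langle\psi,W\psi\rangle\in J$ for every real unit vector with $\|(H_{p_c}-E_c)\psi\|\le2\epsilon$.

Take $(E,p)$ near $(E_c,p_c)$ with $E\in\Sigma(p)$. Let $\Pi$ be the spectral projection of $H_p$ on $[E-\epsilon,E+\epsilon]$. Then $\|\Pi(W-\omega_0)\Pi\|\le r$. For small $s\ne0$, choose a unit vector $\psi=\Pi\psi$ with $\|(H_p-E)\psi\|\le s^2$, and put

$$
\psi'=\psi-s(H_p-E)^{-1}(1-\Pi)W\psi .
$$

We have $\|\psi'\|\ge1$ and

$$
(H_{p+se}-E-s\omega_0)\psi'=s\,\Pi(W-\omega_0)\psi+O(s^2).
$$

Hence there is $E'\in\Sigma(p+se)$ with $(E'-E)/s$ within $O(s)$ of $J$. Expanding $\ell$ to first order gives

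$$
\frac{f(E',p+se)-f(E,p)}{s}\ge c. \tag{11}
$$

**Step 4: end of the proof.** Cover $Z$ by finitely many neighbourhoods from Step 3. For $p\in\mathcal P$ near $p_c$, an energy $E$ that minimizes $\pm f$ lies in one of them. Apply Eq. (11) with $s=\mp F(p)/c$. Then $\pm f(E',p+se)\le0$, so $p+se\notin\mathcal P$ and $d(p)\le F(p)/c$. This completes (a), and with it the last assertion of (b).

For (c), let $Z=\{E_1,\dots,E_n\}$. Define $F_j$ by Eq. (8) with a cutoff around $E_j$ only, so that $F=\min_jF_j$. Each $F_j$ is Lipschitz, and by Eq. (11) it is monotone at a rate at least $c$ in a fixed direction. Its zero set is therefore a Lipschitz hypersurface, and $|F_j|$ is at least $c$ times the distance to it.

Consider the points of this hypersurface where the tangent plane does not exist or contains the $\lambda$ direction. By Rademacher's theorem and the area formula, they project to a null set of $(\delta,\mu_1,\mu_2)$. At every other point, $|F_j|$ grows linearly along $\lambda$. Together with Step 1 this proves (c). ∎

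### B. Multifractal analysis

From now on $\mu_1=\mu_2=0$. Let $\mathcal D$ be the region $0<\lambda<2\sqrt\delta$ of the phase diagram. We first count the critical energies and find the exponent at the mobility edges.

**Theorem 2.** Let $\beta$ be irrational.

(a) In each compact subset of $\mathcal D$, only finitely many points $(\lambda,\delta)$ can have infinitely many critical energies.

(b) Fix $\delta$ outside a certain countable set, and fix a compact range of $\lambda$ in $(0,2\sqrt\delta)$. Then all but finitely many critical pairs $(E_c,\lambda)$ have $\kappa\ne0$. At these pairs,

$$
|E-E_c|\,\xi(E)\to1/|\kappa|\qquad(E\to E_c,\ E\in\Sigma). \tag{12}
$$

*Proof.* We continue a hypothetical degeneracy through complex parameters to the strongly dimerized limit, where $\kappa$ can be computed. The maximum principle used for this is of the kind known for bifurcation loci in complex dynamics [17].

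Let $\zeta=(E,\lambda,\delta)$ be complex, with $\lambda\delta\ne0$. Let $U$ be the set where $\mathcal L$ has a segment of slope 1, and let $\ell$ be the intercept of that segment. By (F2), $U$ is open and $\ell=\mathrm{Re}\,\mathcal F$ locally, with $\mathcal F$ holomorphic. The function $\kappa=\partial_E\mathcal F$ is well defined on $U$. The complex critical set

$$
\mathcal C=\{\zeta:\Gamma>0,\ \mathcal L(y)=|y|\text{ for }|y|\le\Gamma\}
$$

lies in $U$ and is closed in $\{\Gamma>0\}$.

**Step 1: the set $\mathcal C\cap\{\kappa=0\}$ lies in a compact part of parameter space.** Suppose that a sequence in this set leaves every compact set. A shift by one site shows that the map $\zeta\to(E/\delta,\lambda/\delta,1/\delta)$ preserves $\mathcal L$, so we may take $|\delta|\ge1$. We have $|\lambda|^2<4|\delta|$. Also $|E|\le1+|\delta|+|\lambda|$, since otherwise diagonal dominance gives $\mathcal L(0)>0$.

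If $\delta$ stays bounded, then $\lambda\to0$. At the height $y=-\ln|\lambda|\le\Gamma$ the matrix $A$ stays bounded, whereas $\mathcal L(y)=y\to\infty$. This is impossible, so we may assume $|\delta|\to\infty$.

Put $\hat E=E/\delta$, $\hat\lambda=\lambda/2\delta\to0$ and $z=\hat\lambda e^{-i(\theta+\eta)}$. Then

$$
v_{0,1}/\delta=ze^{\pm i\eta}+\hat\lambda^2e^{\mp i\eta}/z-\hat E .
$$

For real $\theta$ we have $A/\delta=\mathrm{diag}(\hat E^2-1,0)+o(1)$, so $\mathcal L(0)=0$ forces $\hat E^2\to1$.

On the circle $|z|=|\cos\eta|$, the matrix $A/\delta$ is holomorphic in $(\hat E,\hat\lambda^2,1/\delta)$. At $\hat\lambda=1/\delta=0$ it equals

$$
\mathrm{diag}\,(z^2-2\hat Ez\cos\eta+\hat E^2-1,\ 0).
$$

At $\hat E=\pm1$ the polynomial has the root $0$ inside the circle and the root $z_+=\pm2\cos\eta$ outside it. A cone about the first axis is then strictly invariant for parameters near $(\pm1,0,0)$. The exponent of $A/\delta$ is therefore pluriharmonic there, with slope 1. By Jensen's formula it equals $\ln|z|+\ln|z_+(\hat E)|$ at $\hat\lambda=1/\delta=0$. Hence

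$$
\delta\,\kappa\to\frac{z_+'}{z_+}=\pm\frac{\cos2\eta}{2\cos^2\eta}\ne0,
$$

which contradicts $\kappa=0$.

**Step 2: no complex surface on which $\ell=\kappa=0$ meets $\mathcal C$.** Let $\mathcal S\subset U$ be the union of all such local surfaces. It is closed in $U$. Indeed, where $\kappa\not\equiv0$ it is a union of some of the locally finite branches of $\{\kappa=0\}$, and where $\kappa\equiv0$ it equals $\{\ell=0\}$.

Write $\mathcal L_0(\zeta)=\mathcal L(0)$. A point of $\mathcal S$ with $\mathcal L_0=0$ belongs to $\mathcal C$. At a point of $\mathcal S$ with $\mathcal L_0>0=\ell$, the graph of $\mathcal L$ is flat near $y=0$. By (F2), $\mathcal L_0$ is pluriharmonic near such a point.

Suppose that $\mathcal K=\mathcal S\cap\mathcal C$ is nonempty. By Step 1, $\mathcal K\cap\{\Gamma\ge\Gamma_0\}$ is compact for each $\Gamma_0>0$. For small $\epsilon>0$, the function $\Gamma+\epsilon|\zeta|^2$ therefore has a local maximum on $\mathcal K$, at some point $\zeta_0$. Write this function as

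$$
\text{const}+\mathrm{Re}\,w_1+\epsilon|\zeta-\zeta_0|^2,
$$

with $w_1$ holomorphic and $w_1(\zeta_0)=0$. Let $S\subset\mathcal S$ be an irreducible surface germ through $\zeta_0$. Then

$$
\mathcal K\cap S\cap\{\mathrm{Re}\,w_1\ge0\}=\{\zeta_0\}. \tag{13}
$$

We may assume $w_1\not\equiv0$ on $S$. Otherwise $\mathcal K\cap S=\{\zeta_0\}$, and any holomorphic function vanishing at $\zeta_0$ satisfies Eq. (13).

Choose a linear function $w_2$ of $\zeta-\zeta_0$ that is nonconstant on each branch of the curve $S\cap\{w_1=0\}$. Then $(w_1,w_2)$ makes $S$ a finite branched cover of a small bidisc, with $\zeta_0$ the only point over the origin.

Let $T(w_1,w_2)\ge0$ be the sum of $\mathcal L_0$ over the sheets, counted with multiplicity. It is continuous, and by Eq. (13) it is harmonic in $w_2$ when $\mathrm{Re}\,w_1>0$. Its uniform limit $T(0,w_2)$ is thus harmonic and nonnegative. It vanishes at $w_2=0$, and hence identically. The whole curve $S\cap\{w_1=0\}$ then lies in $\mathcal K$, contradicting Eq. (13).

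**Step 3: real parameters.** Near a real critical point we can take $\mathcal F=\ell$ for real $\zeta$, since $\ell$ is invariant under conjugation. By Step 2, the analytic set $\{\mathcal F=\kappa=0\}$ has dimension at most one there. The real critical points over a compact subset of $\mathcal D$ form a compact set. Those with $\kappa=0$ therefore lie on finitely many points and closed analytic discs.

On each disc, $\delta$ is either constant or takes each value finitely often. Discarding the constant values and exhausting $\mathcal D$ proves (b). Equation (12) then follows from Lemma 1(ii).

If $(\lambda,\delta)$ has infinitely many critical energies, then $\mathcal F(\cdot,\lambda,\delta)$ vanishes identically near one of them. Both $\lambda$ and $\delta$ are then constant on one of the discs, which proves (a). ∎

We now identify the states. Recall that $\beta$ is Diophantine if $|\sin\pi n\beta|\ge c|n|^{-C}$ for $n\ne0$. The golden mean is an example. The fractal dimensions $D_q$, $q>1$, are defined by $\sum_n|\psi_n|^{2q}\sim L^{-D_q(q-1)}$ for a solution normalized on $L$ sites about the origin.

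**Theorem 3.** Let $\beta$ be Diophantine, and let $(\lambda,\delta)\in\mathcal D$ avoid the isolated points of Theorem 2(a). For almost every $\phi$, the spectral measures of $H$ are carried by exponentially localized eigenstates ($D_q=0$) and quasiperiodic Bloch waves ($D_q=1$). There is no singular continuous spectrum.

*Proof.* We use standard properties of the integrated density of states [18]. It is continuous, and the rotation number of $A$ is a nonconstant affine function of it. The associated measure is the phase average of the spectral measures, and its support is $\Sigma$.

*Critical and extended energies.* Avila [19] proved that if $\mathcal L(y)=0$ near $y=0$, and the frequency and rotation number are jointly Diophantine, then $A$ is analytically conjugate to a constant rotation. The solutions are then Bloch waves, whose weight per cell is bounded above and below. Hence $D_q=1$. No such solution is subordinate, so the spectral measures are absolutely continuous on these energies [20].

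The excluded rotation numbers form a null set. The corresponding energies, together with the finitely many critical ones, have zero weight in the density of states. They therefore have zero spectral measure for almost every phase.

*Localized energies.* We adapt Jitomirskaya's interpolation argument [3]. For undimerized chains the corresponding result is known [21]. By Schnol's theorem [18], it suffices to show that a polynomially bounded solution decays exponentially when $f>0$.

As in Lemma 1, $\mathcal L(y)=f+|y|$ for $|y|\le y_0=\Gamma/2$. By unique ergodicity [22],

$$
\|A_k(\theta+iy)\|\le e^{k(f+|y|)+o(k)}\qquad\text{uniformly in }\theta. \tag{14}
$$

The upper left entry of $A_k$ is $\Delta_k=\delta^{-k}\det(H-E)|_{[0,2k-1]}$. It is an even trigonometric polynomial in $\vartheta=\theta+(2k-1)\eta$.

At height $y_0/2$ the product is UH, and $\Delta_k=u_{2k}\tilde u_{-1}-\tilde u_{2k}u_{-1}$. The components $u_0$ and $\tilde u_{-1}$ vanish at only finitely many phases, since otherwise a solution would vanish on a whole sublattice and hence everywhere. So $\max|\Delta_k|\ge e^{k(f+y_0/2)-o(k)}$ at this height. The three-lines theorem and Eq. (14) at height $y_0$ then give

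$$
\max_{\vartheta\in\mathbb R}|\Delta_k|\ge e^{kf-o(k)} .
$$

Equation (14) also bounds the $m$th Fourier coefficient of $\Delta_k$ by $e^{kf-(|m|-k)y_0+o(k)}$. Up to an error $e^{k(f-y_0/5)+o(k)}$, $\Delta_k$ is therefore a polynomial in $\cos\vartheta$ of degree less than $2\lfloor0.6k\rfloor$.

For a distant cell $j$, take $k=\lfloor|j|/2\rfloor$. Choose $\lfloor0.6k\rfloor$ consecutive boxes of $k$ cells, each containing cell 0 at distance at least $k/5-O(1)$ from its ends. Choose the same number around cell $j$. Almost every phase satisfies

$$
|\sin(\theta-\eta+2m\eta)|\ge c(1+|m|)^{-2},\qquad m\in\mathbb Z .
$$

For such phases and Diophantine $\beta$, the values of $\cos\vartheta$ for these two blocks of boxes have Lagrange basis polynomials bounded by $e^{o(k)}$ on $[-1,1]$ [3]. Hence one of the boxes has $|\Delta_k|\ge e^{kf-o(k)}$.

By Cramer's rule and Eq. (14), the solution is at most $e^{-kf/5+o(k)}$ on the marked cell of that box. For large $k$ this cannot be cell 0, where the solution is nonzero. It is therefore cell $j$, and the solution decays exponentially. ∎

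An average fractal dimension between 0 and 1, as observed in Ref. [9], is thus no evidence of multifractal states in this model. It already results from a mixture of states with dimensions 0 and 1.

### C. Hausdorff dimension

**Corollary.** For Diophantine $\beta$, the spectrum has positive Lebesgue measure at every point of an intermediate phase. Its Hausdorff and box-counting dimensions both equal 1.

*Proof.* By Eq. (4), an extended energy exists only if $\Gamma>0$. By Lemma 1(i), the extended energies form a nonempty, relatively open subset of $\Sigma$, so they have positive weight in the density of states. The Bloch energies in the proof of Theorem 3 carry all of this weight, and the density of states is absolutely continuous on them. They therefore have positive Lebesgue measure. This argument does not use Theorem 2, so there are no exceptional points. ∎

The values $0.61$ and $0.85$, obtained in Ref. [9] by box counting on a finite chain, therefore cannot be the dimensions of the intermediate-phase spectra of the infinite chain.

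## IV. Conclusion

All transitions out of the localized and extended phases of the staggered dimerized chain with $\lambda<2\sqrt\delta$ have the AA exponent $\nu=1$, measured against the distance to the phase boundary in the family (2). This holds for every dimerization and every irrational frequency, and it does not distinguish the re-entrant transitions from the first one. Within the original model, exponents between 1 and 2 are impossible along the $\lambda$ axis, and generic mobility edges have exponent 1 in energy. For the golden mean there is no multifractal phase, and the intermediate phases have a spectrum of dimension 1.

Several questions are not settled here. We have not located the four critical points at $\delta=2.2$, whose existence we take from the numerical work [8,9,11]. Nor have we proved that this particular cut is transversal, so the second case of Eq. (7) is not excluded for it. On the line $\lambda=2\sqrt\delta$ we have only the bound $\nu\le1$ on approach from above. The multifractal exponents at the isolated critical energies also remain open.
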